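\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,total={6.5in,10in}]{geometry}
\usepackage{hyperref}

\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\av}{\operatorname{av}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

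\title{Rigidity of the Quantum Metric of a Stabilizer Code}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Austad and Eidesen compare Pauli stabilizer codes through the dual propinquity of their logical algebras, and prove that minimum distance is locally constant in local dimensions two, three and five. We prove this for every prime, with no restriction on the distance. More is true: the logical spectral triple of a code reappears, up to unitary equivalence, as the low weight part of every sufficiently close code. We also describe the points of the metric closure as quantum metric spaces, refining the known classification of their underlying $C^*$-algebras, and we decide which points belong to the boundary. It follows that every algebra occurring in the closure occurs on the boundary, including the full matrix algebras.
\end{abstract}

\maketitle

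\section{Introduction}

The protection offered by a stabilizer code $\calC$ \cite{Got97} is measured by its minimum distance $\Delta_\calC$. By the Knill--Laflamme conditions \cite{KL97}, all errors of weight at most $t$ can be corrected precisely when $\Delta_\calC>2t$. One therefore wants a topology on codes in which nearby codes have the same minimum distance.

Austad and Eidesen \cite{AE26} obtain a topology on codes from the metric geometry of Connes \cite{Con89} and Rieffel \cite{Rie04}. Fix a prime $p$. Throughout, a \emph{code} is a Pauli stabilizer code of dimension greater than one on qudits of dimension $p$. Its logical classes form a symplectic $\bbF_p$-space $\calL_\calC$, with a quotient Hamming weight $\ell_\calC$. Multiplication by $\ell_\calC$ is the Dirac operator of the \emph{logical spectral triple} $(A_\calC,\ell^2(\calL_\calC),D_\calC)$, where $A_\calC\cong B(\calC)$. Writing $K_\calC(a)=\|[D_\calC,a]\|$ for self-adjoint $a$, they set
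\[
d_p(\calC,\calC')=\Lambda^{\rm dual}\big((A_\calC,K_\calC),(A_{\calC'},K_{\calC'})\big),
\]
where $\Lambda^{\rm dual}$ is Latr\'emoli\`ere's dual propinquity \cite{Lat15,Lat17}. Identifying codes at distance zero gives a metric space $\calQ_p$.

By \cite[Theorem 4.16]{AE26}, minimum distance is locally constant on $\calQ_p$ if $p\in\{2,3,5\}$. For $p\geq7$ that theorem covers the codes with $\Delta_\calC(p/\sqrt{p^2-1}-1)<1$, that is, distances up to about $2p^2$. Beyond this range it leaves open even whether minimum distance is a well-defined function on $\calQ_p$. We remove the restriction and strengthen the conclusion.

\begin{introtheorem}[cf.\ Theorem \ref{thm:local}]\label{intro:local}
Let $p$ be any prime, let $\calC$ be a code, and let $R\geq\max\ell_\calC$. There is $\varepsilon>0$ such that, whenever $d_p(\calC,\calC')<\varepsilon$, the logical classes of $\calC'$ of weight at most $R$ form a subspace whose spectral triple is unitarily equivalent to the logical spectral triple of $\calC$. In particular $\Delta_{\calC'}=\Delta_\calC$, and for each $t$ the codes correcting all errors of weight at most $t$ form an open and closed subset of $\calQ_p$.
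\end{introtheorem}

Thus the number of logical classes of any given weight is locally constant, and codes at distance zero have unitarily equivalent spectral triples.

Our second result concerns the closure $\overline{\calQ_p}$ and the boundary $\partial\calQ_p=\overline{\calQ_p}\setminus\calQ_p$. By \cite[Corollary 4.13]{AE26}, the algebras occurring in the closure are
\begin{equation}\label{eq:list}
C((\bbZ_p)^r)\otimes M_p(\bbC)^{\otimes s},\qquad r,s\in\{0,1,\dots,\infty\},
\end{equation}
and all of them occur on the boundary, with the possible exception of $M_{p^k}(\bbC)$, $k\geq1$. We identify the Lip-norms as well, and settle the exceptional cases. A subspace $W\subset\calL_\calC$ spans a subalgebra $A_W\subset A_\calC$. We call $(A_W,K_\calC|_{A_W})$ a \emph{restriction} of $\calC$.

\begin{introtheorem}[cf.\ Theorems \ref{thm:closure} and \ref{thm:boundary}]\label{intro:closure}
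The finite-dimensional points of $\overline{\calQ_p}$ are exactly the restrictions of codes. The general point is a twisted group $C^*$-algebra of an increasing union of finite $\bbF_p$-spaces, with a lower semicontinuous Leibniz Lip-norm which is invariant under the dual action and makes every finite stage a restriction of a code. A restriction belongs to $\calQ_p$ if and only if $W$ is nonzero and symplectic and $K_\calC|_{A_W}$ is the commutator seminorm of $\ell_\calC|_W$. Every algebra in \eqref{eq:list} underlies a point of $\partial\calQ_p$.
\end{introtheorem}

The difficulty in Theorem \ref{intro:local} is that the propinquity sees only self-adjoint elements, whereas for odd $p$ the weights are the seminorms of unitaries which are not self-adjoint. It also forgets the Pauli basis. The proof in \cite{AE26} uses the least Lip-norm $\kappa$ of an observable of mean zero and variance one, which is known in general only to lie between $\Delta_\calC$ and $p\Delta_\calC/\sqrt{p^2-1}$. We work instead near observables supported on a line of \emph{largest} weight. There the Lip-norm is given by a simple eigenvalue. A factorization property of characteristic polynomials shows that a weight cannot drop in nearby codes, and a perturbation argument shows that it cannot rise.

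To compare different Pauli bases we place their symmetry groups in a common Sylow subgroup, a device familiar from the Cayley isomorphism problem \cite{Bab77}, and use the congruence behind Schur's multiplier theorem \cite[Theorem 23.9]{Wie64}. Our limits are built from finitely many spectral subspaces at a time, as in \cite{Rie04,Li06}, and keep track of the translates $\ell(\cdot+y)-\ell(y)$ used in \cite{Rie02}.

Section \ref{sec:prelim} fixes notation and states the results we take from \cite{AE26}. Section \ref{sec:rigidity} recovers a spectral triple from its Lip-norm. Section \ref{sec:limits} applies this to the closure, the boundary, and error correction.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}
Put $\zeta=e^{2\pi i/p}$, and write $\langle x\rangle$ for the $\bbF_p$-span of $x$. For a self-adjoint operator or a real function, $\osc$ denotes the diameter of the spectrum. Subtracting scalars from self-adjoint $S$ and $T$ gives
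\begin{equation}\label{eq:osc}
\|[S,T]\|\leq\tfrac12\osc(S)\osc(T).
\end{equation}
All seminorms below are defined, and compared, on self-adjoint elements only. Roots of polynomials are counted with multiplicity.

\subsection{Weights and twisted group algebras}
Let $V$ be a finite $\bbF_p$-space with a $2$-cocycle $\sigma$. Its twisted group algebra $A_V$ has canonical unitaries $u_x$ and trace $\tau$, and $u_xu_y=\zeta^{\omega(x,y)}u_yu_x$ for an alternating form $\omega$. This form determines $\sigma$ up to a change of phases of the $u_x$, which affects nothing below. The algebra is a full matrix algebra exactly when $\omega$ is nondegenerate. We then call $V$ \emph{symplectic} and $(u_x)$ a \emph{Pauli basis}. The dual group $\widehat V$ acts on $A_V$ by automorphisms, with joint eigenspaces $\bbC u_x$.

We identify $\ell^2(V)$ with $L^2(A_V,\tau)$, with norm $\|\cdot\|_2$, and write $L_a$ and $R_a$ for left and right multiplication. A real function $f$ on $V$ gives the operator $D_fu_x=f(x)u_x$, which we also denote by $f$, and the $\widehat V$-invariant seminorm
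\[
K_f(a)=\|[D_f,L_a]\|.
\]

\begin{definition}
A \emph{weight} on $V$ is a subadditive function $\ell\colon V\to\{0,1,2,\dots\}$ which vanishes exactly at $0$ and satisfies $\ell(tx)=\ell(x)$ for $t\in\bbF_p^\times$. An \emph{$\ell$-family} is a finite set $F$ of real functions on $V$ such that $\ell\in F$ and $|f(x)-f(y)|\leq\ell(x-y)$ for all $f\in F$. We put $K_F=\max_{f\in F}K_f$.
\end{definition}

Three elementary facts will be used often. First, applying the commutator to the vector $1$ gives
\begin{equation}\label{eq:lower}
K_\ell(a)\geq\|D_\ell a\|_2 .
\end{equation}
Second, if $\delta_y$ is the indicator function of a point and $a=a^*$ is not scalar, then $i[\delta_y,L_a]$ has rank two, with nonzero eigenvalues $\pm\|a-\tau(a)\|_2$. Third, if $W\subset V$ is a subspace and $a\in A_W$, right multiplication by coset representatives gives a unitary equivalence
\begin{equation}\label{eq:cosets}
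[D_f,L_a]\cong\bigoplus_{y+W\in V/W}[D_{f(\cdot+y)|_W},L_a].
\end{equation}

\subsection{Stabilizer codes}
If a code $\calC$ has isotropic stabilizer space $S\subset\bbF_p^{2n}$, then $\calL_\calC=S^\perp/S$ is nonzero and symplectic, and the quotient Hamming weight $\ell_\calC$ is a weight. We have $A_\calC=A_{\calL_\calC}$, $K_\calC=K_{\ell_\calC}$ and $\Delta_\calC=\min_{x\neq0}\ell_\calC(x)$. Using a linear section of $S^\perp\to\calL_\calC$, we take the cocycle to have values in the $p$th roots of unity.

Under tensor products, logical spaces form direct sums and weights add. Enlarging the stabilizer by an isotropic subspace $T\subset\calL_\calC$ gives the logical space $T^\perp/T$ with the quotient weight. The repetition code $\mathcal R_M$ has logical space $\bbF_p^2$ with form $ba'-b'a$. Its label $(a,b)$ has weight $M$ if $a\neq0$, and weight $1$ if $a=0\neq b$ \cite[Example 4.4]{AE26}.

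By \eqref{eq:cosets}, the restriction of $\calC$ to $W\subset\calL_\calC$ is $(A_W,K_F)$, where $F$ is the $\ell_\calC|_W$-family
\begin{equation}\label{eq:family}
F=\{(\ell_\calC(\cdot+y)-\ell_\calC(y))|_W\mid y\in\calL_\calC\}.
\end{equation}
Its members are integer valued and bounded in absolute value by $\ell_\calC|_W$.

\subsection{Propinquity}
We follow the conventions of \cite[Section 2]{AE26}. The dual propinquity is a complete metric on Leibniz quantum compact metric spaces up to \emph{full quantum isometry}, meaning a $*$-isomorphism which preserves the Lip-norms. Convergence in it implies Gromov--Hausdorff convergence of the state spaces \cite{Lat15,Lat17}. The next estimate is \cite[Lemma 2.21]{AE26}, adapted there from \cite{ALR22}.

\begin{lemma}\label{lem:expectation}
Let $(A,K)$ and $(B,K|_B)$ be Leibniz quantum compact metric spaces, with $B$ a unital subalgebra of $A$. If a conditional expectation $\bbE\colon A\to B$ satisfies $K(\bbE a)\leq K(a)$ and $\|a-\bbE a\|\leq\varepsilon K(a)$ on the domain of $K$, then $\Lambda^{\rm dual}((A,K),(B,K|_B))\leq\varepsilon$.
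\end{lemma}

For $W\subset V$, let $\bbE_W$ be the expectation onto $A_W$ obtained by averaging over the annihilator of $W$ in $\widehat V$. It contracts every invariant lower semicontinuous seminorm. If $\ell\geq R>0$ outside $W$, then \eqref{eq:lower} gives, as in \cite[Lemma 4.3]{AE26},
\begin{equation}\label{eq:truncation}
\|a-\bbE_Wa\|_2\leq K_\ell(a)/R,\qquad \|a-\bbE_Wa\|\leq\sqrt{|V|}\,K_\ell(a)/R.
\end{equation}

\section{Spectral triples from their Lip-norms}\label{sec:rigidity}

Most of this section is devoted to the following result, in which the Pauli basis is fixed. The family $F$ is needed because it appears in limits of codes. We allow the basis to change in Section \ref{sec:bases}.

\begin{theorem}\label{thm:same-basis}
Let $\dim V\geq2$, let $\ell$ and $\ell'$ be weights on $V$, and let $F$ be an $\ell'$-family. If $K_\ell=K_F$, then $\ell=\ell'$.
\end{theorem}

\subsection{The primes up to seven}
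The method of \cite{AE26} can be pushed one prime further.

\begin{lemma}\label{lem:small}
Let $p\leq7$ and let $J$ be a line. There is a self-adjoint $a\in A_J$ with $\tau(a)=0$ and $\|a\|_2=1$ such that $K_g(a)\leq\osc(g)$ for every real function $g$ on $J$.
\end{lemma}

\begin{proof}
For $p\leq5$ such elements are constructed in the proof of \cite[Lemma 4.15]{AE26}. Let $p=7$, and realize the generator $u$ of $A_J$ as the cyclic shift matrix. Put
\[
z=e^{2\pi i/3},\qquad s=u+u^2+u^4,\qquad b=zs+\bar zs^*,\qquad a=b/\sqrt6.
\]
From $s^2=s+2s^*$ and $ss^*=3+s+s^*$ we get $b^2=6-\bar b$, where the bar is entrywise conjugation. Up to a constant, $g$ is a nonnegative combination of indicator functions with coefficients summing to $\osc(g)$. Taking complements, it suffices to show $\|Qb(1-Q)\|^2\leq6$ for coordinate projections $Q$ of rank at most three. This is equivalent to positivity of
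\[
M=(QbQ)^2+Q\bar bQ.
\]
In rank one, $M=0$. Orient a pair of coordinates from $x$ to $y$ if $b_{xy}=z$. For a pair or a cyclic triple, the compressions of $b$ and $\bar b$ have spectrum in $\{-1,1,2\}$, so $M\geq0$. For a transitive triple, $M$ has diagonal entries $2$, and $M_{12}=M_{23}=-z$, $M_{13}=2z^2$. A diagonal unitary conjugates it to
$\left(\begin{smallmatrix}2&1&2\\1&2&1\\2&1&2\end{smallmatrix}\right)\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:same-basis} for $p\leq7$]
For $x\neq0$, take $a\in A_{\langle x\rangle}$ as in Lemma \ref{lem:small}. Then \eqref{eq:lower} and \eqref{eq:cosets} give $K_\ell(a)=\ell(x)$ and $K_F(a)=\ell'(x)$.
\end{proof}

In the next two subsections we assume $p\geq11$.

\subsection{Characteristic polynomials}
Fix $v\in V$ at which $\ell$ is maximal, and put
\[
E=1-\ell/\ell(v),\qquad H_a=[iL_a,E]=i[D_\ell,L_a]/\ell(v).
\]
On a coset $C\neq\langle v\rangle$ of $\langle v\rangle$, maximality and subadditivity give
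\begin{equation}\label{eq:E}
0\leq E<1,\qquad E(y)+E(y')\leq1\quad\text{for distinct }y,y'\in C.
\end{equation}
Call a self-adjoint $a\in A_{\langle v\rangle}$ \emph{admissible} if $\tau(a)=0$, $\|a\|_2=1$ and $\osc(a)<4$. An example is $(u_v+u_v^*)/\sqrt2$.

\begin{lemma}\label{lem:gap}
Let $a$ be admissible. On $\ell^2(\langle v\rangle)$ the operator $H_a$ has rank two, with eigenvalues $\pm1$ and eigenvectors $1\pm ia$. On every other coset $C$ of $\langle v\rangle$ it has norm less than one.
\end{lemma}

\begin{proof}
On $\langle v\rangle$ we have $E=\delta_0$, $H_a1=ia$ and $H_aa=-i1$. Put $w=\min\{1/2,1-\max_CE\}>0$. By \eqref{eq:E}, on $C$ we can write $E=(1-2w)\delta_y+E'$ with $0\leq E'\leq w$. By \eqref{eq:osc}, the norm is at most $1-2w+w\osc(a)/2<1$.
\end{proof}

For a real function $g$ on a subspace $W$, consider the homogeneous polynomial
\[
\chi_g(t,a)=\det\nolimits_{\ell^2(W)}(t-i[D_g,L_a]),\qquad (t,a)\in\bbC\times A_W.
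\]
It is $\widehat W$-invariant. We normalize its factors to be monic in $t$, and call a factor \emph{trivial} if it is a power of $t$. The \emph{roots at $a$} of a factor are its roots in $t$, and they are real when $a=a^*$.

Let $P$ be an invariant factor. The sum of its roots is an invariant linear form in $a$ which vanishes at $1$, so it is zero. The sum of their squares is an invariant quadratic form. On self-adjoint $a=\sum a_xu_x$ it therefore equals $\sum c_x|a_x|^2$, with $c_x=c_{-x}\geq0$. Consequently:
\begin{itemize}
\item[($*$)] If $P$ has only zero roots at a collection of self-adjoint elements whose Fourier supports cover $W$, then $P$ is trivial.
\end{itemize}

Call $\chi_g$ \emph{indecomposable} if it is nontrivial and is not a product of two nontrivial invariant factors. Equivalently, $\chi_g=t^mP_g$, where $P_g$ is the product of a single $\widehat W$-orbit of irreducible polynomials other than $t$. This holds whenever $[D_g,L_a]$ has rank two for some self-adjoint $a$ of full Fourier support. Indeed, by ($*$) a nontrivial invariant factor has a nonzero root at $a$, and hence at least two.

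\begin{lemma}\label{lem:line}
Let $g$ be a nonconstant real function on a line $J$. Then $\chi_g$ is indecomposable, and $P_g$ has exactly two nonzero roots at each minimal projection of $A_J$. If $P_g=t^2-c^2(\tau(a^2)-\tau(a)^2)$ with $c>0$, then $\osc(g)\geq c$.
\end{lemma}

\begin{proof}
A minimal projection has full Fourier support and acts with rank one on $\ell^2(J)$. Its commutator with $D_g$ has rank two, which proves the first two claims.

If $P_g$ has the stated form, then $[D_g,L_a]$ has rank at most two for all self-adjoint $a$. The same then holds for all $a$, since minors are polynomials. Taking $a$ to be the shift $u$, we see that at most two of the differences $g(y+1)-g(y)$ are nonzero. These differences sum to zero. The sum of the squared roots at $u+u^*$ shows that their squares sum to $2c^2$. So the nonzero differences are $c$ and $-c$.
\end{proof}

If $J\subset W$ is a line, \eqref{eq:cosets} writes $\chi_g|_{\bbC\times A_J}$ as the product of the polynomials $\chi_{g(\cdot+y)|_J}$ over the cosets of $J$. By Lemma \ref{lem:line} and unique factorization:
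\begin{itemize}
\item[($**$)] Every $\widehat J$-invariant factor of $\chi_g|_{\bbC\times A_J}$ is a power of $t$ times a product of some of the polynomials $P_{g(\cdot+y)|_J}$.
\end{itemize}

\begin{lemma}\label{lem:plane}
If $g$ is a weight on a plane $W$, then $\chi_g$ is indecomposable.
\end{lemma}

\begin{proof}
The rank two criterion applies if $A_W$ is commutative, using a minimal projection. It also applies if $g$ is constant on $W\setminus\{0\}$. In the remaining case $A_W=M_p(\bbC)$ and two lines have different weights. Let $J$ be a third line. Then $g$ is nonconstant on every coset of $J$. We may assume that the Pauli basis consists of the usual $X^kZ^j$, with $A_J$ the diagonal algebra. Let $e_{ij}$ be the matrix units.

Suppose $\chi_g=P_1P_2$ with invariant factors. If the matrix $a$ has rank one, then $L_a$ has rank $p$, so $\chi_g$ has at most $2p$ nonzero roots at $a$. Let $n_i$ be the largest number of nonzero roots of $P_i$ at a matrix of rank one. These matrices form an irreducible variety, and each maximum is attained on a nonempty Zariski open subset. Hence $n_1+n_2\leq2p$. At a matrix of rank one where $\chi_g$ has $2p$ nonzero roots, $P_i$ therefore has exactly $n_i$. We exhibit two such matrices.

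The first is $e_{00}$, by Lemma \ref{lem:line} applied to the $p$ cosets of $J$. By ($**$), each $n_i$ is even.

The second is $e_{01}$. Write $L_{e_{01}}=\alpha\beta^*$, where the isometries $\alpha,\beta\colon\bbC^p\to\ell^2(W)$ send the $j$th basis vector to $\sqrt p\,e_{0j}$ and $\sqrt p\,e_{1j}$. As $\beta^*\alpha=0$, the nonzero eigenvalues of $D_g\alpha\beta^*-\alpha\beta^*D_g$ are those of
\[
\begin{pmatrix}\beta^*\\ \beta^*D_g\end{pmatrix}\begin{pmatrix}D_g\alpha&-\alpha\end{pmatrix}
=\begin{pmatrix}\beta^*D_g\alpha&0\\ \beta^*D_g^2\alpha&-\beta^*D_g\alpha\end{pmatrix}.
\]
Each coset of $J$ spans a cyclic diagonal of $M_p(\bbC)$, on which $D_g$ is circulant. Thus $\beta^*D_g\alpha$ is a weighted cyclic shift, and each of its weights is a Fourier coefficient, at a nonzero frequency, of $g$ on a coset of $J$. A nonconstant integer-valued function on $\bbF_p$ has no vanishing coefficient of this kind, because $1+t+\dots+t^{p-1}$ is the minimal polynomial of every primitive $p$th root of unity. So there are $2p$ nonzero roots at $e_{01}$. Some element of $\widehat W$ multiplies $e_{01}$ by $\zeta$. By invariance and homogeneity, the roots of $P_i$ at $e_{01}$ are stable under multiplication by $\zeta$. Hence $p$ divides $n_i$.

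Both $n_i$ are now divisible by $2p$, so one is zero. The corresponding factor has only zero roots at the minimal projections of the algebras $A_{\langle x\rangle}$, $x\neq0$, which are matrices of rank one. It is trivial by ($*$).
\end{proof}

\begin{proposition}\label{prop:no-drop}
Under the hypotheses of Theorem \ref{thm:same-basis}, $\ell\leq\ell'$.
\end{proposition}

\begin{proof}
Let $x\neq0$, and choose a plane $W$ containing $x$ and $v$. Let $a\in A_W$ be self-adjoint and close to an admissible element. By Lemma \ref{lem:gap}, the norm $K_\ell(a)$ is attained on the block $\ell^2(W)$ of \eqref{eq:cosets}. So one of $\pm K_\ell(a)$ is a root of $P_{\ell|_W}$ at $a$. Since $K_\ell=K_F$, it is also a root of $\prod_g\chi_g$, where $g$ runs through the functions $\pm f(\cdot+y)|_W$ with $f\in F$ and $y\in V$.

The resultant in $t$ of these two polynomials vanishes on an open set of self-adjoint elements, hence identically. Some $\chi_g$ therefore shares an irreducible factor with $P_{\ell|_W}$. By invariance and Lemma \ref{lem:plane}, $P_{\ell|_W}$ divides $\chi_g$.

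Now restrict to $A_{\langle x\rangle}$. The zero coset shows that $P_{\ell|_W}$ becomes divisible by $t^2-\ell(x)^2(\tau(a^2)-\tau(a)^2)$, and so does $\chi_g$. By ($**$) and Lemma \ref{lem:line}, $g$ has oscillation at least $\ell(x)$ on some coset of $\langle x\rangle$. This oscillation is at most $\ell'(x)$, since $F$ is an $\ell'$-family.
\end{proof}

\subsection{Increasing a weight}
Since $K_{\ell'}\leq K_F$, the next result completes the proof of Theorem \ref{thm:same-basis}.

\begin{proposition}\label{prop:no-rise}
If $\ell\leq\ell'$ are weights and $K_{\ell'}\leq K_\ell$, then $\ell=\ell'$.
\end{proposition}

Assume its hypotheses, keep $v$ and $E$ as above, and put $h=(\ell'-\ell)/\ell(v)\geq0$. We need three lemmas. The first shows that $h$ vanishes on long labels. The second turns $K_{\ell'}\leq K_\ell$ into an inequality on each coset of $\langle v\rangle$, and the third deduces that $h$ has small support there.

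\begin{lemma}\label{lem:long}
If $E(x)\leq1/4$, then $h(x)=0$. In particular, $h$ vanishes on $\langle v\rangle$.
\end{lemma}

\begin{proof}
Choose a projection $P\in A_{\langle x\rangle}$ of trace $\theta=(p-1)/(2p)$, and put $s=\sqrt{\theta(1-\theta)}>0.49$. By \eqref{eq:lower}, $K_{\ell'}(P)\geq s\ell'(x)$. It suffices to prove $K_g(P)\leq s\ell(x)$ when $g$ is the restriction of $\ell$ to a coset of $\langle x\rangle$. Let $m_1\leq\dots\leq m_p$ be the values of $g$. We may assume $o=m_p-m_1>0$, and we have
\[
o\leq\ell(x)\leq m_1+m_2,\qquad m_p\leq\tfrac43\ell(x).
\]
If $m_2-m_1<o/p$, then $m_1\geq\frac5{11}\ell(x)$, so $o<0.9\,\ell(x)$. In this case \eqref{eq:osc} gives $K_g(P)\leq o/2<s\ell(x)$.

Otherwise $G=(m_p-g)/o-\theta$ equals $1-\theta$ at one point, and $|G|\leq\theta$ elsewhere. Each coordinate of a unit vector $\alpha$ in the range of $L_P$ has squared modulus at most $\theta$. Hence $\|G\alpha\|^2\leq(1-\theta)^2\theta+\theta^2(1-\theta)=s^2$, and $K_g(P)=o\|(1-L_P)GL_P\|\leq s\ell(x)$.
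\end{proof}

\begin{lemma}\label{lem:test}
Let $a$ be admissible, let $C\neq\langle v\rangle$ be a coset, and let $b\in\ell^2(C)$. For each of the four pairs $(N,N')=\pm(iL_a,iR_a),\ \pm(iR_a,iL_a)$, the equations
\begin{equation}\label{eq:test}
\eta=(1-E)b-EN'b+[N,E]\eta,\qquad \xi=b+N'b+N\eta
\end{equation}
determine unique $\eta,\xi\in\ell^2(C)$. For at least one pair, $\re\langle\eta,h\xi\rangle\leq0$.
\end{lemma}

\begin{proof}
The antiunitary $c\mapsto c^*$ exchanges $\ell^2(C)$ and $\ell^2(-C)$, commutes with $E$ and $h$, and conjugates $(iL_a,iR_a)$ to $-(iR_a,iL_a)$. Lemma \ref{lem:gap} therefore gives $\|[N,E]\|<1$ on $\ell^2(C)$ in all four cases, so \eqref{eq:test} has a unique solution.

Put $B=b+b^*$ and $a_\varepsilon=a+\varepsilon B$. Replacing $(a,b)$ by $(-a,-b)$ permutes the four numbers $\re\langle\eta,h\xi\rangle$. We may thus assume that $\|H_{a_\varepsilon}\|$ is the largest eigenvalue of $H_{a_\varepsilon}$ along a sequence of nonzero $\varepsilon\to0$. By Lemma \ref{lem:gap} this eigenvalue is simple, with an analytic eigenvector
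\[
\psi=1+ia+i\varepsilon\tilde\eta+O(\varepsilon^2).
\]
Outside $\langle v\rangle$, the first order part of the eigenvalue equation is $(1-H_a)\tilde\eta=(1-E)B-E(iBa)$. Also outside $\langle v\rangle$,
\[
ia_\varepsilon\psi=i\varepsilon\tilde\xi+O(\varepsilon^2),\qquad \tilde\xi=B+iBa+ia\tilde\eta.
\]
Along our sequence, $K_{\ell'}(a_\varepsilon)\leq K_\ell(a_\varepsilon)$ implies
\[
0\geq\langle\psi,i[h,L_{a_\varepsilon}]\psi\rangle=2\re\langle\psi,h(ia_\varepsilon\psi)\rangle
=2\varepsilon^2\re\langle\tilde\eta,h\tilde\xi\rangle+O(\varepsilon^3),
\]
where we used that $h$ vanishes on $\langle v\rangle$. Only the cosets $C$ and $-C$ contribute to $\re\langle\tilde\eta,h\tilde\xi\rangle$. Their contributions are the numbers $\re\langle\eta,h\xi\rangle$ for the pairs $(iL_a,iR_a)$ and $-(iR_a,iL_a)$, so one of these is nonpositive.
\end{proof}

\begin{lemma}\label{lem:sparse}
Let $C\neq\langle v\rangle$ be a coset on which $E\leq3/4$. Then fewer than $(p-1)/2$ points $y\in C$ satisfy $h(y)>0$ or $E(y)>1/2$.
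\end{lemma}

\begin{proof}
Put $r=\lceil p/14\rceil$ and $m=r+1$. Since $p\geq11$, we have $4m<p-1$. Let $u$ be a scalar multiple of $u_v$ with $u^p=1$. For $x\in C$, the operator $L_u$ is the cyclic shift in the basis $(u^ju_x)_j$ of $\ell^2(C)$. After replacing $v$ by a nonzero multiple, $R_u$ equals $L_u$ or $\zeta L_u$ there.

Let $\Pi$ be the spectral projection of $u$ for $\zeta,\dots,\zeta^r$. On $\ell^2(C)$, the ranges of $L_\Pi$ and $R_\Pi$ lie in the $m$-dimensional spectral subspace $\calP$ of $L_u$ for $1,\zeta,\dots,\zeta^r$. The $j$th coordinate of a vector in $\calP$ is a polynomial of degree less than $m$ in $\zeta^{-j}$. So a nonzero vector in $\calP$ has fewer than $m$ zero coordinates.

Put $\lambda=\sqrt{r/(p-r)}$ and $a=\lambda(1-\frac pr\Pi)$. Then $\lambda^2<1/3$, and $a$ is admissible because $\osc(a)=p/\sqrt{r(p-r)}\leq14/\sqrt{13}<4$. Let $b$ be orthogonal to $\calN=\calP+E\calP+E^2\calP$. Both $L_a$ and $R_a$ act as $\lambda$ on $b$, $Eb$ and $E^2b$. The solution of \eqref{eq:test} is therefore $\eta=(1-E\mp i\lambda E)b$, $\xi=(1\pm i\lambda)b\pm i\lambda\eta$. For all four pairs,
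\[
\re\langle\eta,h\xi\rangle=\sum_{y\in C}h(y)\big(1-(1+\lambda^2)E(y)\big)|b_y|^2 .
\]
The middle factor is positive. By Lemma \ref{lem:test}, $b$ vanishes on $\Omega=\{y\in C\mid h(y)>0\}$. Thus $\ell^2(\Omega)\subset\calN$, and with $\Omega'=C\setminus\Omega$ we get
\[
|\Omega|+\dim\calN|_{\Omega'}=\dim\calN\leq3m.
\]
In particular $|\Omega'|>m$, so $\dim\calP|_{\Omega'}=m$ and $|\Omega|\leq2m$.

By \eqref{eq:E}, at most one $y\in C$ has $E(y)>1/2$. Suppose such a point lies in $\Omega'$ and $|\Omega|=2m$. Then $\calN|_{\Omega'}=\calP|_{\Omega'}$, so $\calP|_{\Omega'}$ is invariant under $E$ and hence under its spectral projection $\delta_y$. This gives a nonzero vector in $\calP$ with at least $|\Omega'|-1\geq m$ zero coordinates, which is impossible. So the points in the statement number at most $2m<(p-1)/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:no-rise}]
Suppose $h\neq0$, and let $x$ be a point where $h$ is maximal. Put $C=x+\langle v\rangle$ and $d=1-E(x)$. By Lemma \ref{lem:long}, $C\neq\langle v\rangle$ and $0<d<3/4$. We will contradict Lemma \ref{lem:test}.

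\emph{Step 1: choice of coordinates.} We claim that $v$ can be replaced by a nonzero multiple so that
\begin{equation}\label{eq:position}
h(x\pm v)=0,\qquad E(x\pm v)\leq1/2,\qquad E(x\pm2v)\leq1/2.
\end{equation}
If $E>3/4$ at some point of $C$, then $E<1/4$ at the others, where $h$ vanishes by Lemma \ref{lem:long}. So that point is $x$, and \eqref{eq:position} holds. This is the case $d<1/4$. Otherwise Lemma \ref{lem:sparse} applies. Each point counted there, apart from $x$ itself, excludes one of the $(p-1)/2$ pairs $\pm jv$, and the possible point with $E>1/2$ excludes at most one more. Some pair remains.

Replacing $(x,v)$ by $(jx,jv)$ with $j\neq0$ preserves all of the above and multiplies $\omega(x,v)$ by $j^2$. Each square class in $\bbF_p^\times$ contains an integer of absolute value at most $p/4$. Indeed, if $2$ or $3$ is a nonsquare we can use the smaller such, noting that $2$ is a nonsquare for $p=11$. Otherwise, for a nonsquare $y$, one of $y,2y,3y$ will do by Dirichlet's approximation theorem. We may therefore also assume $\re\zeta^{\omega(x,v)}\geq0$.

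Index $C$ by $y\mapsto x+yv$, and take $a=(u_v+u_v^*)/\sqrt2$ and $b=u_x$ in Lemma \ref{lem:test}. Fix any of the four pairs. Then $N$ is skew-adjoint, its nonzero entries join neighbors $y,y+1$, and they have modulus $1/\sqrt2$. Moreover $(N'b)_{\pm1}=\phi_\pm(Nb)_{\pm1}$, with $|\phi_\pm|=1$ and $\re\phi_\pm\geq0$. Write
\[
\eta_{\pm1}=t_\pm(Nb)_{\pm1},\qquad e_\pm=E_{\pm1},\qquad k_\pm=1-d-e_\pm,\qquad w=\min\{d,1/2\},
\]
so that $0\leq e_\pm\leq w$. Let $\av$ denote the average over the two signs. At the sites $0$ and $\pm1$, equations \eqref{eq:test} give
\begin{equation}\label{eq:center}
\eta_0=d+\av(kt),\qquad \xi_0=1-\av(t),\qquad t_\pm=k_\pm\eta_0-e_\pm\phi_\pm+\epsilon_\pm,
\end{equation}
where $\epsilon_\pm(Nb)_{\pm1}=[N,E]_{\pm1,\pm2}\,\eta_{\pm2}$. Put
\[
\Gamma=\re(\bar\eta_0\xi_0),\qquad T^2=\av|t|^2=|\eta_1|^2+|\eta_{-1}|^2.
\]

\emph{Step 2: the remaining sites.} We show that
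\begin{equation}\label{eq:tail}
(\av|\epsilon|^2)^{1/2}\leq w^2T,\qquad \re\langle\eta,h\xi\rangle\geq h_0(\Gamma-1.01\,wT^2).
\end{equation}
Set
\[
U^2=|\eta_2|^2+|\eta_{-2}|^2,\qquad \Sigma=\sum_{y=2}^{p-2}|\eta_y|^2,\qquad Y=\sum_{y=2}^{p-3}|\eta_y\eta_{y+1}|.
\]
For $2\leq y\leq p-2$ we have $\eta_y=([N,E]\eta)_y$, and $|[N,E]_{y,y+1}|=|E_y-E_{y+1}|/\sqrt2$. If $E_y\leq w$ for all $y\neq0$, multiplying by $\bar\eta_y$ and summing gives $\sqrt2\,\Sigma\leq2wY+wTU$. Hence
\begin{equation}\label{eq:energy}
\sqrt2\,\Sigma\leq Y+wTU.
\end{equation}
Otherwise $w=1/2$, and $E_j=1-w'$ for some $w'\in(0,1/2)$ and some $3\leq j\leq p-3$. Then $E\leq w'$ at the other sites, and the two differences next to $j$ exceed $w'$ by at most $1-2w'$. Since $\sqrt2|\eta_j|(|\eta_{j-1}|+|\eta_{j+1}|)\leq\Sigma$, the same summation gives
\[
\sqrt2\,\Sigma\leq2w'Y+w'TU+\sqrt2(1-2w')\Sigma,
\]
which is again \eqref{eq:energy}.

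As $\Sigma\geq Y+U^2/2$, we obtain $(\sqrt2-1)Y\leq wTU-U^2/\sqrt2$. Thus $U\leq\sqrt2\,wT$. Together with $\av|\epsilon|^2\leq w^2U^2/2$, this gives the first part of \eqref{eq:tail}. Maximizing over $U$, we also obtain
\[
2w(Y+TU)\leq Y+2wTU\leq(3+\sqrt2)wTU-(1+1/\sqrt2)U^2\leq2.854\,w^2T^2 .
\]
Finally, $h_{\pm1}=0$, and $\xi_y=(N\eta)_y$ for $2\leq y\leq p-2$. Skew-adjointness and $0\leq h\leq h_0$ give
\[
\sum_{y\neq0}h_y\re(\bar\eta_y\xi_y)=\sum_{y=1}^{p-2}(h_{y+1}-h_y)\re(\bar\eta_{y+1}N_{y+1,y}\eta_y)\geq-\frac{h_0}{\sqrt2}(Y+TU).
\]
Since $2.854/(2\sqrt2)<1.01$, this proves \eqref{eq:tail}.

\emph{Step 3: the case $d<1/4$.} Here $w=d$, and $h|_C$ is supported at the site $0$. It suffices to prove $\Gamma>0$.

First, $T\leq1$. Otherwise \eqref{eq:center} would give $|\eta_0|\leq d+(1-d)T\leq T$, and then $T\leq(1-d)T+d^2T$, which is false. Put $\beta=1-\av(k^2)\in(0,1]$. By \eqref{eq:center},
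\[
\beta\eta_0=d(1-q),\qquad\text{where } q=\av(ke\phi-k\epsilon)/d.
\]
Since $0\leq k_\pm e_\pm\leq d(1-2d)$, we have $|q|\leq1-d$. Write $\rho=|\eta_0|$. The identity $2\re(1-q)=|1-q|^2+1-|q|^2$ gives
\[
\re\eta_0\geq\frac{\beta}{2d}\rho^2+\frac{d^2(2-d)}2 .
\]
By \eqref{eq:center} again, $\Gamma\geq\re\eta_0-\av(k)\rho^2-\av(e)\rho-d^2\rho$. Moreover $\beta\geq1-(1-d)\av(k)$, which implies $\beta/(2d)-\av(k)\geq d/2+\av(e)/(2d)$. Therefore
\[
\Gamma\geq\Big(\frac d2\rho^2-d^2\rho\Big)+\av(e)\Big(\frac{\rho^2}{2d}-\rho\Big)+\frac{d^2(2-d)}2
\geq-\frac{d^3}2-\frac{d^2}2+\frac{d^2(2-d)}2=d^2\Big(\frac12-d\Big)>0.
\]

\emph{Step 4: the case $1/4\leq d<3/4$.} We prove $\Gamma>1.01\,wT^2$. Put $z=\av(kt)$ and $m=\av(t)$, so that $\Gamma=d+\re z-d\re m-\re(\bar zm)$. Multiplying the last equation of \eqref{eq:center} by $\bar t_\pm$ and averaging gives
\[
(1-w^2)T^2-d\re z-|z|^2+\re\av(\bar te\phi)\leq0.
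\]
Add four times the left side to $\Gamma-1.01\,wT^2$, and use
\[
4|z|^2+\re(\bar zm)\leq4|z+m/8|^2\leq4\av\big((k+1/8)^2|t|^2\big).
\]
The result is
\[
\Gamma-1.01\,wT^2\geq\av\Big(d+\re\big(\bar t(4e\phi-c)\big)+\gamma|t|^2\Big),
\]
where, for each sign,
\[
k=1-d-e,\qquad c=d+(4d-1)k,\qquad \gamma=4-4w^2-1.01w-4(k+1/8)^2 .
\]
We have $k\geq-1/4$, so $c>0$. As $\re\phi\geq0$, it follows that $|4e\phi-c|^2\leq16e^2+c^2$. It thus suffices to check
\begin{equation}\label{eq:discriminant}
16e^2+c^2<4d\gamma\qquad(0\leq e\leq w).
\end{equation}
The left side minus the right side is convex in $e$, so only the endpoints matter.
\begin{itemize}
\item Let $e=0$. Then $c=2d-(2d-1)^2\leq2d$, and it suffices that $\gamma>d$. For $d\leq1/2$, the function $\gamma=7.99d-8d^2-1.0625$ is concave, with values $0.435$ and $0.9325$ at $d=1/4$ and $d=1/2$. For $d\geq1/2$ we have $\gamma\geq0.9325$.
\item Let $e=w=d\leq1/2$. Then $c=7d-8d^2-1\leq(7-4\sqrt2)d<\sqrt2\,d$, and it suffices that $\gamma>4.5d$. The function $\gamma=16.99d-20d^2-1.0625$ is concave, with values $1.935$ and $2.4325$ at $d=1/4$ and $d=1/2$.
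\item Let $e=w=1/2\leq d$. Then $c=\frac12-(2d-1)^2\leq\frac12$ and $|k+1/8|\leq1/8$, so $\gamma\geq2.4325$. Hence $16e^2+c^2\leq4.25<4d\gamma$.
\end{itemize}
This proves \eqref{eq:discriminant}.

In both cases $\re\langle\eta,h\xi\rangle>0$ for all four pairs, contrary to Lemma \ref{lem:test}.
\end{proof}

\subsection{Changing the Pauli basis}\label{sec:bases}
From now on $p$ is again any prime.

\begin{lemma}\label{lem:schur}
Let $A$ be a full matrix algebra with two Pauli bases, indexed by $V$ and $V'$. Suppose an operator on $L^2(A,\tau)$ equals $D_\ell$ in the first basis and $D_f$ in the second. If $\ell$ is a weight, so is $f$.
\end{lemma}

\begin{proof}
The values of $f$ are nonnegative integers, and $f$ vanishes exactly at $0$ because the kernel is $\bbC1$. The spectral subspaces of the operator satisfy $A_{\leq r}A_{\leq s}\subset A_{\leq r+s}$, so $f$ is subadditive.

Let $\mu\colon L^2(A,\tau)\otimes L^2(A,\tau)\to L^2(A,\tau)$ be multiplication, and put $S*T=\mu(S\otimes T)\mu^*$. In any Pauli basis, $D_g*D_{g'}=D_{g*g'}$, with ordinary convolution on the right. Let $\Pi$ be a spectral projection of our operator, corresponding to subsets $\Omega\subset V$ and $\Omega'\subset V'$. For a prime $q<p$, the Frobenius congruence in the integral group ring gives $1_\Omega^{*q}\equiv1_{q\Omega}\pmod q$, and likewise for $\Omega'$. Since $q\Omega=\Omega$, every eigenvalue of $\Pi^{*q}-\Pi$ is divisible by $q$. In the second basis this says $q\Omega'=\Omega'$. These primes generate $\bbF_p^\times$, so $f$ is invariant under nonzero scalars.
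\end{proof}

We use the following form of Sylow's theorem \cite[Section 9]{BLO07}. A compact Lie group has a locally finite $p$-subgroup, namely a Sylow discrete $p$-toral subgroup, which contains a conjugate of every finite $p$-subgroup.

\begin{theorem}\label{thm:rigidity}
Let $\ell$ and $\ell'$ be weights on nonzero symplectic spaces $V$ and $V'$, and let $F$ be an $\ell'$-family. Suppose $(A_V,K_\ell)$ and $(A_{V'},K_F)$ are fully quantum isometric. Then $K_F=K_{\ell'}$, and there is a $*$-isomorphism $\Theta\colon A_V\to A_{V'}$ with $\Theta D_\ell=D_{\ell'}\Theta$. In particular, the spectral triples of $\ell$ and $\ell'$ are unitarily equivalent.
\end{theorem}

\begin{proof}
Identify the two pairs with a single pair $(A,K)$, and put $D=D_\ell$. The automorphisms of $A$ preserving $K$ form a compact Lie group $G$. It acts unitarily on $L^2(A,\tau)$ and contains $H=\widehat V$ and $H'=\widehat{V'}$. For $g\in G$, the operator $gDg^{-1}$ has commutator seminorm $K$, and it is given by $\ell$ in the Pauli basis $(g(u_x))$.

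We claim that every finite $p$-subgroup $S\subset G$ containing $H$ commutes with $D$. Let $S_0\supset H$ be the centralizer of $D$ in $S$. If $S_0\neq S$, some $g\in S\setminus S_0$ normalizes $S_0$. Then $gDg^{-1}$ commutes with $H$, so it equals $D_f$ for a function $f$ on $V$. By Lemma \ref{lem:schur}, $f$ is a weight, and $K_f=K_\ell$. Theorem \ref{thm:same-basis} gives $f=\ell$, contradicting $g\notin S_0$.

By Sylow's theorem there is $g\in G$ such that $H$ and $g^{-1}H'g$ generate a finite $p$-group. By the claim, $gDg^{-1}$ commutes with $H'$. So it equals $D_f$ for a function $f$ on $V'$, which is again a weight, and $K_f=K=K_F$. Theorem \ref{thm:same-basis} gives $f=\ell'$. Take $\Theta=g$.
\end{proof}

\section{Limits of codes}\label{sec:limits}

We first show that, along a subsequence, the low weight parts of a convergent sequence of codes stabilize and determine the limit.

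\begin{proposition}\label{prop:limits}
Suppose codes $\calC_j$ converge to $(A,K)$ in dual propinquity. For integers $R\geq1$, let $V_{j,R}\subset\calL_{\calC_j}$ be the span of the classes of weight at most $R$. Equip it with the restricted cocycle and weight, and with the family \eqref{eq:family}. After passing to a subsequence, the following hold.
\begin{enumerate}
\item For $j\geq R$, these data are isomorphic to data $(V_R,\sigma,\ell,F_R)$ independent of $j$, with $V_1\subset V_2\subset\cdots$.
\item With $V=\bigcup_RV_R$, the pair $(A,K)$ is fully quantum isometric to $(C^*_r(V,\sigma),K_\infty)$, where
\[
K_\infty(a)=\sup_RK_{F_R}(\bbE_{V_R}a).
\]
This Lip-norm is $\widehat V$-invariant and restricts to $K_{F_R}$ on $A_{V_R}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $B_j=\{a=a^*\in A_{\calC_j}\mid\tau(a)=0,\ K_{\calC_j}(a)\leq1\}$. It embeds isometrically, for the supremum norm, in the $1$-Lipschitz functions on the state space which vanish at $\tau$. The state spaces converge, so their diameters and covering numbers are bounded uniformly in $j$. By the proof of the Arzel\`a--Ascoli theorem, for every $\varepsilon>0$ there is $n(\varepsilon)$ such that each $B_j$ is covered by $n(\varepsilon)$ sets of norm diameter at most $\varepsilon$.

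Each line $\langle x\rangle$ of weight at most $R$ supports a traceless self-adjoint $a$ with $\|a\|_2=1$ and $K_{\calC_j}(a)\leq2R$. Take $(u_x+u_x^*)/\sqrt2$ if $p$ is odd, and a scalar multiple of $u_x$ if $p=2$. Different lines give orthogonal elements, so the number of such lines is bounded independently of $j$. Hence $\sup_j|V_{j,R}|<\infty$. The weight on $V_{j,R}$ is at most $R\dim V_{j,R}$, so for fixed $R$ only finitely many isomorphism types of data occur. The data for $R$ are obtained from those for $R+1$ by restriction, and a diagonal argument gives (1).

Next we bound the operator norm on $B_j$ in terms of $\|\cdot\|_2$. The dual action preserves $B_j$. So for $a\in B_j$, a proportion at least $1/n(\varepsilon)$ of the dual automorphisms send $a$ into the same covering set. Translating in the group, at least this proportion satisfy $\|\alpha(a)-a\|\leq\varepsilon$. Choose a state $\varphi$ with $|\varphi(a)|=\|a\|$. The average of $\varphi(\alpha(a)^2)$ over all $\alpha$ is $\tau(a^2)$, and $\varphi(\alpha(a)^2)\geq\varphi(\alpha(a))^2$. Therefore
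\[
\|a\|\leq\varepsilon+\sqrt{n(\varepsilon)}\,\|a\|_2\qquad(a\in B_j).
\]
Apply this to $(a-\bbE_{V_{j,R}}a)/2\in B_j$ and use \eqref{eq:truncation}. For all self-adjoint $a\in A_{\calC_j}$ we get
\begin{equation}\label{eq:uniform}
\|a-\bbE_{V_{j,R}}a\|\leq\varepsilon_RK_{\calC_j}(a),\qquad \varepsilon_R=\inf_{\varepsilon>0}\big(2\varepsilon+\sqrt{n(\varepsilon)}/R\big),
\end{equation}
and $\varepsilon_R\to0$ as $R\to\infty$.

The seminorms $K_{F_R}$ are compatible and are contracted by the expectations. Thus $K_\infty$ extends them, and it is invariant and lower semicontinuous, with scalar kernel. It is Leibniz by lower semicontinuity, since $\bbE_{V_R}a\to a$ in norm. Applying \eqref{eq:uniform} to $\bbE_{V_{R'}}a$ and letting $R'\to\infty$ gives $\|a-\bbE_{V_R}a\|\leq\varepsilon_RK_\infty(a)$. So the traceless unit ball of $K_\infty$ is totally bounded, and $K_\infty$ is a Lip-norm by \cite[Theorem 2.10]{Lat15}. By Lemma \ref{lem:expectation}, for $j\geq R$ both $(A_{\calC_j},K_{\calC_j})$ and $(C^*_r(V,\sigma),K_\infty)$ are within $\varepsilon_R$ of $(A_{V_R},K_{F_R})$. This proves (2).
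\end{proof}

\subsection{The metric closure and its boundary}
To realize a restriction as a limit, we make the other logical classes expensive.

\begin{lemma}\label{lem:expensive}
Let $\calC$ be a code, $W\subset\calL_\calC$ a subspace and $n\geq1$. There is a code $\calC_n$ with the same symplectic logical space and with weight $\ell_\calC+\nu$, where $\nu$ is constant on each coset of $W$, zero on $W$, and at least $n$ elsewhere.
\end{lemma}

\begin{proof}
It suffices to add $1_{\{\varphi\neq0\}}$ to the weight for one linear functional $\varphi$. We can then repeat this $n$ times for each member of a set of functionals with common kernel $W$.

Choose $y$ with $\varphi=-\omega(\cdot,y)$, and take $M>\max\ell_\calC$. Enlarge the stabilizer of $\calC\otimes\mathcal R_M$ by the logical class $s=(y,1,0)$. Then $s^\perp=\{(x,a,b)\mid b=\varphi(x)\}$, and $x\mapsto(x,0,\varphi(x))$ induces a symplectic isomorphism $\calL_\calC\to s^\perp/\langle s\rangle$. This representative has weight $\ell_\calC(x)+1_{\{\varphi(x)\neq0\}}\leq M$. Every other representative of its class has $a\neq0$, and so has weight at least $M$.
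\end{proof}

\begin{theorem}\label{thm:closure}
A Leibniz quantum compact metric space belongs to $\overline{\calQ_p}$ if and only if it is fully quantum isometric to a pair $(C^*_r(V,\sigma),K)$, where $V$ is the union of finite $\bbF_p$-spaces $V_1\subset V_2\subset\cdots$, the Lip-norm $K$ is $\widehat V$-invariant, and each $(A_{V_R},K|_{A_{V_R}})$ is a restriction of a code. In particular, the finite-dimensional points of $\overline{\calQ_p}$ are exactly the restrictions of codes.
\end{theorem}

\begin{proof}
Necessity is Proposition \ref{prop:limits}. Conversely, let $W\subset\calL_\calC$, and take $\calC_n$ from Lemma \ref{lem:expensive}. By \eqref{eq:cosets}, $K_{\calC_n}$ and $K_\calC$ agree on $A_W$. By \eqref{eq:truncation} and Lemma \ref{lem:expectation}, $\calC_n$ is within $\sqrt{|\calL_\calC|}/n$ of $(A_W,K_\calC|_{A_W})$. So every restriction lies in $\overline{\calQ_p}$.

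For a pair as in the statement, the expectations $\bbE_{V_R}$ contract $K$. They are norm contractions converging pointwise to the identity, so they converge uniformly on the totally bounded traceless unit ball of $K$. By Lemma \ref{lem:expectation}, the pair is a limit of restrictions.
\end{proof}

\begin{theorem}\label{thm:boundary}
The restriction of a code $\calC$ to $W$ belongs to $\calQ_p$ if and only if $W$ is nonzero and symplectic and $K_\calC|_{A_W}=K_{\ell_\calC|_W}$. Every algebra in \eqref{eq:list} underlies a point of $\partial\calQ_p$.
\end{theorem}

\begin{proof}
If the restriction lies in $\calQ_p$, then $A_W$ is a nontrivial full matrix algebra, and Theorem \ref{thm:rigidity} gives the equality of seminorms. Conversely, let $W\neq0$ be symplectic. Take $\calC_n$ from Lemma \ref{lem:expensive} with $n>\max\ell_\calC$, and enlarge its stabilizer by a Lagrangian subspace of $W^\perp$. The resulting code has logical space $W$ and weight $\ell_\calC|_W$. This proves the first assertion.

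By \cite[Corollary 4.13]{AE26}, it remains to put $M_{p^k}(\bbC)$ on the boundary for $k\geq1$. Let $W=\bbF_p^2$ carry the Pauli cocycle and the Hamming weight $\ell_0=1-\delta_0$. We first find a weight $\ell$, an $\ell$-family $\{\ell,f\}$ with $f$ nonnegative and integer valued, and a self-adjoint $a$ with $K_f(a)>K_\ell(a)$.

For odd $p$, take $\ell=\ell_0$, let $f$ be the indicator of the labels of the powers of $Z$, and put $a=e_{01}+e_{10}$. Then $K_\ell(a)=\sqrt{2/p}<1$, whereas $[D_f,L_a]e_{00}=-e_{10}$. For $p=2$, let $\ell$ and $f$ take the values $(0,2,1,3)$ and $(0,2,1,1)$ on the labels of $(1,X,Z,XZ)$, and put $a=X+Z$. The operators $[D_\ell,L_X]$ and $[D_\ell,L_Z]$ anticommute and have squares $-4$ and $-1$, so $K_\ell(a)=\sqrt5$. The operator $i[D_f,L_a]$ is unitarily equivalent to the adjacency matrix of a path with edge weights $1,2,1$. So $K_f(a)=1+\sqrt2>\sqrt5$.

Choose an integer $c\geq\max(\max\ell,\max f)$. On $\widetilde W=W\oplus\bbF_p$ put
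\[
\tilde\ell(x,0)=\ell(x),\qquad \tilde\ell(x,t)=c+f(t^{-1}x)\quad(t\neq0).
\]
This is a weight. Subadditivity follows from the Lipschitz property of $f$ when exactly one summand has $t\neq0$, and from $\tilde\ell\leq2c$ when both do.

We realize $n\tilde\ell$ as a quotient of a subspace of a Hamming space, as is done for classical weights in \cite[Section 5]{RS25}. For each nonzero $i\in\widetilde W$ take a block of $n\tilde\ell(i)$ qudits, and let $z_i$ be the label of $Z\otimes\dots\otimes Z$ on that block. Let $\calD$ be the code with stabilizer space $\{\sum b_iz_i\mid\sum b_ii=0\}$. Sending $i$ to the class of $z_i$ defines an isotropic linear embedding $\iota\colon\widetilde W\to\calL_\calD$. Subadditivity gives $\ell_\calD\circ\iota=n\tilde\ell$.

In the code $\calC=\bbC^p\otimes\calD$, embed $W$ symplectically by $x\mapsto(x,\iota(x,0))$. The weight is $\ell_0+n\ell$ on $W$, and $\ell_0+n(c+f)$ on the coset through $(0,\iota(0,1))$. For large $n$,
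\[
K_\calC(a)\geq nK_f(a)-K_{\ell_0}(a)>nK_\ell(a)+K_{\ell_0}(a)\geq K_{\ell_\calC|_W}(a).
\]
By Theorem \ref{thm:closure} and the first assertion, this restriction is a boundary point with algebra $M_p(\bbC)$. For general $k$, tensor with $k-1$ unencoded qudits and add their labels to $W$. This changes neither seminorm of $a$.
\end{proof}

\subsection{Local error correction for every prime}

\begin{theorem}\label{thm:local}
Let $p$ be any prime, let $\calC$ be a code, and let $R\geq\max\ell_\calC$. There is $\varepsilon>0$ with the following property. If $\calC'$ is a code with $d_p(\calC,\calC')<\varepsilon$, then
\[
W=\{x\in\calL_{\calC'}\mid\ell_{\calC'}(x)\leq R\}
\]
is a symplectic subspace, and some $*$-isomorphism $\Theta\colon A_\calC\to A_W$ satisfies $\Theta D_\calC=D_{\ell_{\calC'}|_W}\Theta$.

Consequently, the number of logical classes of each weight and the minimum distance are well-defined, locally constant functions on $\calQ_p$. For each $t\geq0$, the codes correcting all errors of weight at most $t$ form an open and closed subset of $\calQ_p$.
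\end{theorem}

\begin{proof}
We may take $R$ to be an integer. If no $\varepsilon$ works, there are codes $\calC_j\to\calC$ which all violate the conclusion. Pass to a subsequence as in Proposition \ref{prop:limits}. Then $C^*_r(V,\sigma)\cong A_\calC$, so $V$ is finite, nonzero and symplectic. Hence $V=V_{R'}$ for some $R'\geq R$, and $(A_\calC,K_\calC)$ is fully quantum isometric to $(A_V,K_{F_{R'}})$.

Let $j\geq R'$. By Theorem \ref{thm:rigidity}, a $*$-isomorphism $A_\calC\to A_{V_{j,R'}}$ intertwines $D_\calC$ with multiplication by $\ell_{\calC_j}$. So every class in $V_{j,R'}$ has weight at most $\max\ell_\calC\leq R$. As $V_{j,R'}$ contains all classes of weight at most $R$, it is exactly the set of such classes. Thus $\calC_j$ satisfies the conclusion, a contradiction.

The number of classes of a given weight is the multiplicity of that weight as an eigenvalue of the Dirac operator. It therefore agrees for $\calC$ and $\calC'$ for all weights up to $R$, and $R$ may be arbitrarily large. In particular $\Delta_{\calC'}=\Delta_\calC$. The last assertion follows because correction of all errors of weight at most $t$ is equivalent to $\Delta_\calC>2t$.
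\end{proof}

\begin{remark}
Proposition \ref{prop:limits} and the first part of Theorem \ref{thm:local} use only that the logical classes form a symplectic $\bbF_p$-space with a weight. So minimum distance is also locally constant for stabilizer codes over any finite field $\bbF_{p^m}$, with one unit of Hamming weight for each $p^m$-dimensional site.
\end{remark}

\begin{remark}
The radius in Theorem \ref{thm:local} comes from a compactness argument and is not explicit. Lemma \ref{lem:small} shows that the invariant $\kappa$ of \cite{AE26} equals the minimum distance for $p=7$ as well. Our proof does not decide whether this equality holds for $p\geq11$.
\end{remark}

\begin{thebibliography}{BLO07}

\bibitem[AE26]{AE26} A.~Austad and J.~Eidesen, \emph{A quantum metric approach to stabilizer codes}, arXiv:2611.19453 (2026).

\bibitem[ALR22]{ALR22} K.~Aguilar, F.~Latr\'emoli\`ere and T.~Rainone, \emph{Bunce--Deddens algebras as quantum Gromov--Hausdorff distance limits of circle algebras}, Integral Equations Operator Theory \textbf{94} (2022), Paper No.~2.

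\bibitem[Bab77]{Bab77} L.~Babai, \emph{Isomorphism problem for a class of point-symmetric structures}, Acta Math. Acad. Sci. Hungar. \textbf{29} (1977), 329--336.

\bibitem[BLO07]{BLO07} C.~Broto, R.~Levi and B.~Oliver, \emph{Discrete models for the $p$-local homotopy theory of compact Lie groups and $p$-compact groups}, Geom. Topol. \textbf{11} (2007), 315--427.

\bibitem[Con89]{Con89} A.~Connes, \emph{Compact metric spaces, Fredholm modules, and hyperfiniteness}, Ergodic Theory Dynam. Systems \textbf{9} (1989), 207--220.

\bibitem[Got97]{Got97} D.~Gottesman, \emph{Stabilizer codes and quantum error correction}, Ph.D. thesis, California Institute of Technology, 1997.

\bibitem[KL97]{KL97} E.~Knill and R.~Laflamme, \emph{Theory of quantum error-correcting codes}, Phys. Rev. A \textbf{55} (1997), 900--911.

\bibitem[Lat15]{Lat15} F.~Latr\'emoli\`ere, \emph{The dual Gromov--Hausdorff propinquity}, J. Math. Pures Appl. \textbf{103} (2015), 303--351.

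\bibitem[Lat17]{Lat17} F.~Latr\'emoli\`ere, \emph{The triangle inequality and the dual Gromov--Hausdorff propinquity}, Indiana Univ. Math. J. \textbf{66} (2017), 297--313.

\bibitem[Li06]{Li06} H.~Li, \emph{Order-unit quantum Gromov--Hausdorff distance}, J. Funct. Anal. \textbf{231} (2006), 312--360.

\bibitem[Rie02]{Rie02} M.~A. Rieffel, \emph{Group $C^*$-algebras as compact quantum metric spaces}, Doc. Math. \textbf{7} (2002), 605--651.

\bibitem[Rie04]{Rie04} M.~A. Rieffel, \emph{Gromov--Hausdorff distance for quantum metric spaces}, Mem. Amer. Math. Soc. \textbf{168} (2004), no.~796, 1--65.

\bibitem[RS25]{RS25} G.~Riccardi and H.~Sauerbier Couv\'ee, \emph{Fundamental notions of projective and scale-translation-invariant metrics in coding theory}, arXiv:2505.06388 (2025).

\bibitem[Wie64]{Wie64} H.~Wielandt, \emph{Finite permutation groups}, Academic Press, New York, 1964.

\end{thebibliography}

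\end{document}
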